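\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\om}{\Omega}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\id}{\operatorname{Id}}
\renewcommand{\phi}{\varphi}

\newtheorem*{thm*}{Theorem}
\newtheorem*{claim*}{Claim}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\title{The Wong-Rosay theorem for proper holomorphic self-maps:\\
a counterexample and a correction.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
According to a theorem stated by Opshtein, if an orbit of a proper holomorphic
self-map of a bounded domain in $\C^k$ accumulates at a strictly pseudoconvex
boundary point, then the domain is a ball and the map is an automorphism. An
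explicit example shows that this is false for every $k\geq2$. We give a short
proof, based on Lempert's discs, that the conclusion fails only in the situation
of the example: when the map is branched and the boundary point is an attracting
fixed point.
\end{abstract}

\section*{Introduction.}
The following characterization of the unit ball $B\subset\C^k$ goes back to Wong
\cite{wong} and, in this local form, to Rosay \cite{rosay}. Here and below,
$k\geq2$ and smooth means $\mathcal C^\infty$.

\begin{thm*}[Wong-Rosay]
A bounded domain $\om\subset\C^k$ is biholomorphic to $B$ as soon as some orbit of
$\operatorname{Aut}(\om)$ has a smooth strictly pseudoconvex point of $b\om$ in
its closure.
\end{thm*}

Ourimi \cite{ourimi} extended it to correspondences of bounded degree. Opshtein
\cite[Theorem 1]{op} then stated a version for the iterates of a proper map, whose
degrees need not be bounded.

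\begin{claim*}
Suppose that $f$ is a proper holomorphic self-map of a bounded domain
$\om\subset\C^k$, and that
\begin{equation}\tag{H}\label{H}
f^{n_j}(y)\longrightarrow a\quad\text{for some $y\in\om$ and some smooth strictly
pseudoconvex point $a\in b\om$.}
\end{equation}
Then $f$ is an automorphism and $\om$ is biholomorphic to $B$.
\end{claim*}

Our aim was a simpler proof of this claim. No proof of it at full strength can be
given, because it is false.

\begin{thm}\label{counter}
For every $k\geq2$ there are a bounded domain $\om\subset\C^k$ and a proper
holomorphic self-map $f$ of $\om$ of degree two, all of whose orbits converge to a
point $a$ near which $b\om$ is real-analytic and strictly pseudoconvex. The domain
$\om$ is not biholomorphic to $B$.
\end{thm}

We prove instead the following statement, which has the same hypotheses as the
claim and says exactly when its conclusion holds.

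\begin{thm}\label{main}
Let $f$ be a proper holomorphic self-map of a bounded domain $\om\subset\C^k$
satisfying \eqref{H}, and let $\rho$ be a defining function of $\om$ near $a$.
Then $f$ extends smoothly to a neighbourhood of $a$ in $\overline\om$, it fixes
$a$, and $\lambda:=\lim_{z\to a}\rho(f(z))/\rho(z)$ belongs to $(0,1]$. Exactly
one of the following holds:
\begin{itemize}
\item[(i)] $f$ is an automorphism and $\om$ is biholomorphic to $B$;
\item[(ii)] $\lambda<1$ and $f$ has a critical point in $\om$.
\end{itemize}
\end{thm}

When $\lambda<1$, the point $a$ is attracting and all orbits converge to it
exponentially fast. So the claim is true whenever the convergence is slower, and
whenever $f$ is unbranched. The motivation of \cite{op} was the question, studied
in \cite{op06}, whether proper self-maps of smoothly bounded domains are
automorphisms. Our example, like the claim, assumes nothing of $b\om$ away from
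$a$. We do not know whether (ii) can occur when the whole boundary is smooth.

The main tool for theorem \ref{main} is the theory of complex geodesics. Write
$\D$ for the unit disc and $K_D$ for the Kobayashi metric of a domain $D$. A
\emph{geodesic} is a holomorphic map $\phi:\D\to D$ with
$K_D(\phi(\zeta),\phi'(\zeta))=(1-|\zeta|^2)^{-1}$.

\begin{thm}[Lempert, Chang-Hu-Lee]\label{lempert}
Let $D=\{\rho<0\}\subset\C^k$ be a smoothly bounded strongly convex domain.
\begin{itemize}
\item[(a)] For $x\in D$ and $v\neq0$ there is a unique geodesic $\phi_{x,v}$ with
$\phi_{x,v}(0)=x$ and $\phi_{x,v}'(0)=v/K_D(x,v)$. It extends to a smooth
embedding of $\overline\D$, with $\phi_{x,v}(b\D)\subset bD$, and it depends
continuously on $v$, uniformly on $\overline\D$.
\item[(b)] A proper holomorphic map $\phi:\D\to D$, smooth on $\overline\D$, is a
geodesic if and only if there is a smooth $\mu>0$ on $b\D$ such that
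$\zeta\mu(\zeta)\,\partial\rho_{\phi(\zeta)}$ extends holomorphically to $\D$.
\item[(c)] Let $p\in bD$, and choose linear coordinates with
$T^\C_pbD=\{v_1=0\}$. Each $z\in\overline D\setminus\{p\}$ lies on exactly one
closed geodesic disc $\phi(\overline\D)$ through $p$. The tangent line of this
disc at $p$ is spanned by a vector $(1,\pi_p(z))$, and the slope
$\pi_p:\overline D\setminus\{p\}\to\C^{k-1}$ is continuous and onto.
\end{itemize}
\end{thm}

Parts (a) and (b) are in \cite{lempert}. Part (c) follows from the fact that the
boundary spherical representation is a homeomorphism $\overline D\to\overline B$
\cite{chl}; see also \cite[Section 3]{hw}.

The idea is that, when $\lambda=1$, the map $f$ acts on the slopes of the small
geodesics through $a$ by a Euclidean isometry. Hence some of these discs stay
small for all positive and negative times, and $f$ is isometric along them.
Rescaling at the two ends of an orbit then proves that $f$ is injective. This
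replaces the sphericity argument of \cite{op}, with its use of Webster's theorem,
the Chern-Moser tensor and the CR-distance. Small geodesics were used earlier to
prove rigidity at a boundary fixed point, notably in \cite{bk,bb}, and rescaling
along forward and backward orbits by squeezing maps appears in \cite{aag}.

Section \ref{prelim} describes $f$ near $a$. Section \ref{example}, which can be
read on its own, contains the counterexample and locates the error in \cite{op}.
Section \ref{proof} reduces theorem \ref{main} to a lemma on geodesics, proved in
section \ref{geod}.

\section{Preliminary remarks.}\label{prelim}
Let $\om,f,y,a$ be as in theorem \ref{main}. The three lemmas below, and the idea
of the proof of the third, come from \cite[Section 1]{op}. We prove them in the
form we need.

Choose local holomorphic coordinates $(z_1,z')$ centred at $a$ in which $\om$ is
strongly convex near $a$ and lies in $\{\re z_1>0\}$. Rounding off the
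intersection of $\om$ with a small ball gives a domain $D\subset\om$ which
coincides with $\om$ near $a$ and which, in these coordinates, is smoothly bounded
and strongly convex. Let $\rho$ be a strongly convex defining function of $D$; the
value of $\lambda$ does not depend on this choice. After a linear change of $z'$,
the Levi form of $\rho$ on $T^\C_abD=\{v_1=0\}$ is $|v'|^2$.

\begin{lemma}\label{attract}
Let $M$ be a domain and $g_j:M\to\om$ holomorphic maps. If $g_j(x)\to a$ for one
$x\in M$, then $g_j\to a$ locally uniformly. In particular $f^{n_j}\to a$ locally
uniformly on $\om$.
\end{lemma}
\begin{proof}
By Montel's theorem it suffices to consider a limit $g:M\to\overline\om$ of a
subsequence. Near $x$, the pluriharmonic function $\re z_1\circ g$ is non-negative
and vanishes at $x$, so it vanishes identically. By strong convexity $g=a$ near
$x$, hence on $M$.
\end{proof}

We use the following regularity theorem. If a proper holomorphic map between
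bounded domains of $\C^k$ sends a sequence converging to a smooth strictly
pseudoconvex boundary point $a$ to a sequence converging to another such point,
then it extends to the boundary near $a$ continuously \cite{fr}, and in fact
smoothly \cite{pt}.

\begin{lemma}\label{local}
The map $f$ extends to a smooth diffeomorphism between two neighbourhoods of $a$
in $\overline D$, fixing $a$. Near $a$ we have $\rho\circ f=N\rho$ with $N$ smooth
and positive, so that $\lambda=N(a)>0$. Moreover
\begin{equation}\label{deriv}
f'(a)(v_1,v')=\big(\lambda v_1,\ \sqrt\lambda\,Uv'+v_1b\big)
\end{equation}
for some unitary matrix $U$ and some $b\in\C^{k-1}$.
\end{lemma}
\begin{proof}
Both $f^{n_j}(y)$ and its image $f^{n_j}(f(y))$ tend to $a$, by lemma
\ref{attract}. So $f$ is smooth up to the boundary near $a$, and $f(a)=a$. The
function $\rho\circ f$ is plurisubharmonic, negative inside, and zero on the
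boundary because $f$ is proper. Hopf's lemma gives $\rho\circ f=N\rho$ with $N>0$.
Applying $\partial$ and $\partial\bar\partial$ at $a$, we see that $f'(a)$
multiplies by $\lambda$ both the form $\partial\rho_a$ and the Levi form on
$T^\C_abD$. This is \eqref{deriv}. Thus $f'(a)$ is invertible, and the inverse
function theorem applies.
\end{proof}

Let $h$ be the local inverse of $f$. We fix an open neighbourhood $V$ of $a$ in
$\overline D$, so small that it is also open in $\overline\om$, that lemma
\ref{local} applies to $f$ and $h$ on $V$, and that $f\circ h=h\circ f=\id$ on
$V$. The eigenvalues of $f'(a)$ have moduli $\lambda$ and $\sqrt\lambda$. So if
$\lambda<1$, then $f$ contracts a neighbourhood of $a$ at an exponential rate, and
every orbit enters this neighbourhood by lemma \ref{attract}.

\begin{lemma}\label{nonrep}
We have $\lambda\leq1$.
\end{lemma}
\begin{proof}
Suppose $\lambda>1$. In a suitable norm, $\|h(z)\|\leq\|z\|$ on a small set
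$W=\{z\in\overline D:\|z\|<r\}\subset V$ not containing $y$. For large $j$, let
$m_j$ be the largest integer below $n_j$ with $f^{m_j}(y)\notin W$. For
$m_j<i<n_j$ we have $f^i(y)=h(f^{i+1}(y))$, hence
$\|f^{m_j}(f(y))\|\leq\|f^{n_j}(y)\|\to0$. Lemma \ref{attract}, applied to the
maps $f^{m_j}$, gives $f^{m_j}(y)\to a$. This contradicts $f^{m_j}(y)\notin W$.
\end{proof}

\section{Proof of theorem \ref{counter}.}\label{example}
Consider the Blaschke product of degree two
$$
Q(w)=w\,\frac{2w+1}{w+2},\qquad w\in\D .
$$
Its iterates tend to $0$ geometrically on compact sets, by the Schwarz lemma. Since
$2Q(w)=w\,m(w)$ with $m(w)=(1+2w)/(1+w/2)=1+O(w)$, the classical Koenigs function
$$
\psi(w)=\lim_{n\to\infty}2^nQ^n(w)=w\prod_{n\geq0}m(Q^n(w))
$$
is holomorphic on $\D$. It satisfies $\psi(0)=0$, $\psi'(0)=1$ and
$\psi\circ Q=\psi/2$. On $P=\C\times\D\times\C^{k-2}$ (omit the variable $u$ if
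$k=2$), put
$$
\sigma(z,w,u)=|\psi(w)|^2+|u|^2-\re z,\qquad \om_0=\{\sigma<0\},\qquad
f_0(z,w,u)=\Big(\frac z4,\,Q(w),\,\frac u2\Big).
$$
The open set $\om_0$ is connected, being homeomorphic to
$\{\re z>0\}\times\D\times\C^{k-2}$. The map $f_0:P\to P$ is proper of degree two,
and $\sigma\circ f_0=\sigma/4$, so $f_0^{-1}(\om_0)=\om_0$. Therefore $f_0$
restricts to a proper self-map of $\om_0$ of degree two. For instance, the points
$(1,0,0)$ and $(1,-\frac12,0)$ of $\om_0$ have the same image.

Every orbit $(4^{-n}z,Q^n(w),2^{-n}u)$ converges to the origin. Near the origin,
$(z,\psi(w),u)$ are holomorphic coordinates, in which $\om_0$ is the Siegel domain
$\{\re z>|w|^2+|u|^2\}$. So $b\om_0$ is real-analytic and strictly pseudoconvex
there.

It remains to make the domain bounded. The map
$$
T(z,w,u)=\Big(\frac z{1+z},\,w,\,\frac u{1+z}\Big)
$$
is a biholomorphism from $\{z\neq-1\}$ onto $\{z\neq1\}$ and fixes the origin. On
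$\om_0$ we have $\re z>|u|^2$, so the three components of $T$ have norm less than
$1$. We take $\om=T(\om_0)$, $f=T\circ f_0\circ T^{-1}$ and $a=0$. Finally, $\om$
is not biholomorphic to $B$, since every proper holomorphic self-map of $B$ is
injective \cite{alexander}.\hfill$\square$

\medskip
The example falls under case (ii), with $\lambda=1/4$. It also shows which step of
\cite{op} fails. There, a local biholomorphism $\Phi$ to the ball, defined near
$a$, is extended to $\om$ by a relation $\Phi\circ f=g\circ\Phi$ with
$g\in\operatorname{Aut}(B)$. Lemma 2.4 of the arXiv version asserts that the
extension is proper. In our example, with the Siegel domain as target,
$\Phi(z,w,u)=(z,\psi(w),u)$. Let $w_1=-\frac12$ and choose $w_{n+1}\in\D$ with
$Q(w_{n+1})=w_n$. The points $(1,w_n,0)\in\om_0$ are distinct, and $\Phi$ maps all
of them to $(1,0,0)$. As its fibres are discrete, $\Phi$ is not proper. The proof
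of that lemma applies to arbitrary preimages under $\Phi$ an identity which holds
only for the inverse branch near $a$.

\section{Proof of theorem \ref{main}.}\label{proof}
We return to the setting of section \ref{prelim}, where the first assertions of
the theorem were proved. Cases (i) and (ii) clearly exclude each other. If (ii)
fails, then either $f$ has no critical point or $\lambda=1$. We show in both cases
that $f$ is injective. Since proper maps are onto, $f$ is then an automorphism,
and the Wong-Rosay theorem gives (i).

\paragraph{The map $f$ has no critical point.} This is the usual covering
argument. Suppose $f(z)=f(\tilde z)$, and join $z$ to $\tilde z$ by a path
$\gamma$ in $\om$. For large $j$, the loop $f^{n_j}\circ\gamma$ lies in $D$ by
lemma \ref{attract}, so it is contractible. The map $f^{n_j}$ is a covering, hence
the lift $\gamma$ is closed and $z=\tilde z$.

\paragraph{The multiplier $\lambda$ equals $1$.} We need the following lemma,
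proved in the next section.

\begin{lemma}\label{key}
If $\lambda=1$, there are an open set $X\subset D$ which $f$ maps
biholomorphically onto itself, a point $x\in X$ and a non-empty open set
$E\subset\C^k$ such that
$$
K_D\big(f^n(x),(f^n)'(x)v\big)=K_D(x,v)\qquad\text{for all }n\in\Z,\ v\in E.
$$
Here the negative powers are those of $f_{|X}$.
\end{lemma}

Put $x_j^\pm=f^{\pm n_j}(x)$. By lemma \ref{attract}, $x_j^+\to a$. The sequence
$x_j^-$ also leaves every compact subset of $D$, for otherwise
$x=f^{n_j}(x_j^-)$ would tend to $a$ along a subsequence. The squeezing function
of a strongly convex domain tends to $1$ at the boundary \cite[Theorem 1.3]{dgz}.
This means that there are holomorphic embeddings $\Lambda_j^\pm:D\to B$ and
numbers $r_j\to1$ with $\Lambda_j^\pm(x_j^\pm)=0$ and
$\Lambda_j^\pm(D)\supset r_jB$. Since holomorphic maps decrease the Kobayashi
metric,
\begin{equation}\label{squeeze}
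r_jK_D(x_j^\pm,v)\leq|(\Lambda_j^\pm)'(x_j^\pm)v|\leq K_D(x_j^\pm,v)
\qquad\text{for all }v\in\C^k.
\end{equation}
Consider the four maps
\begin{align*}
\Phi_j&=\Lambda_j^+\circ f^{n_j}, & F_j&=f^{n_j}\circ(\Lambda_j^-)^{-1},\\
\Psi_j&=\Lambda_j^-\circ f^{-n_j}, &
G_j&=\Lambda_j^+\circ f^{2n_j}\circ(\Lambda_j^-)^{-1}.
\end{align*}
The map $\Psi_j$ is defined on $X$, and $F_j$ on $r_jB$. By lemma \ref{attract},
$\Phi_j$ is defined on any given compact subset of $\om$ for large $j$. Likewise
$G_j$ is defined on any given compact subset of $B$ for large $j$, because
$f^{2n_j}\circ(\Lambda_j^-)^{-1}$ sends $0$ to $x_j^+\to a$. All these maps are
uniformly bounded, and $\Phi_j(x)=\Psi_j(x)=G_j(0)=0$. By Montel's theorem and the
maximum principle, a subsequence converges to holomorphic maps
$$
\Phi:\om\to B,\qquad F:B\to\C^k,\qquad G:B\to B,
$$
and to a map $\Psi$ defined near $x$. Passing to the limit in
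$F_j\circ\Psi_j=\id$ and $G_j\circ\Psi_j=\Phi_j$, we get
\begin{equation}\label{relations}
F\circ\Psi=\id\quad\text{and}\quad G\circ\Psi=\Phi\qquad\text{near }x.
\end{equation}
Lemma \ref{key} and \eqref{squeeze} give
$$
|\Phi'(x)v|^2=K_D(x,v)^2=|\Psi'(x)v|^2\qquad\text{for }v\in E.
$$
The two outer terms are Hermitian forms which agree on an open set, so they agree
everywhere. By \eqref{relations}, $\Psi'(x)$ is invertible and
$G'(0)=\Phi'(x)\Psi'(x)^{-1}$, which is therefore unitary. Cartan's uniqueness
theorem shows that $G$ is this unitary map. Hence $F\circ G^{-1}\circ\Phi=\id$
near $x$, and so on all of $\om$. In particular $\Phi$ is injective. Now if
$f(z)=f(\tilde z)$, then $\Phi_j(z)=\Phi_j(\tilde z)$ for large $j$, so
$\Phi(z)=\Phi(\tilde z)$ and $z=\tilde z$.\hfill$\square$

\section{Small geodesics near the neutral fixed point.}\label{geod}
It remains to prove lemma \ref{key}. We first record the invariance of small
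geodesics.

\begin{lemma}\label{invariance}
If $\phi$ is a geodesic of $D$ with $\phi(\overline\D)\subset V$, then
$f\circ\phi$ and $h\circ\phi$ are geodesics of $D$.
\end{lemma}
\begin{proof}
From $\rho\circ f=N\rho$ we get
$\partial\rho_{f(p)}\circ f'(p)=N(p)\,\partial\rho_p$ for $p\in V\cap bD$. With
$\mu$ as in theorem \ref{lempert}(b), we have on $b\D$
$$
\zeta\,\frac{\mu(\zeta)}{N(\phi(\zeta))}\,\partial\rho_{f(\phi(\zeta))}
=\big(\zeta\mu(\zeta)\,\partial\rho_{\phi(\zeta)}\big)\circ f'(\phi(\zeta))^{-1}.
$$
The right-hand side extends holomorphically to $\D$, so $f\circ\phi$ is a
geodesic. The same computation applies to $h$.
\end{proof}

We will use twice the following consequence of theorem \ref{lempert}(c). If $W$ is
an open neighbourhood of $p\in bD$ in $\overline D$, then $\pi_p$ is bounded on the
compact set $\overline D\setminus W$. Hence \emph{every geodesic disc through $p$
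of large enough slope is contained in $W$}.

\begin{proof}[Proof of lemma \ref{key}]
Choose $R$ such that the discs through $a$ of slope $|c|>R$ lie in $V$. By lemma
\ref{invariance}, $f$ and $h$ send such a disc to geodesic discs through $a$.
Their slopes can be read on \eqref{deriv} with $\lambda=1$. Setting $A(c)=Uc+b$,
we obtain
\begin{equation}\label{slopes}
\pi_a(f(z))=A(\pi_a(z)),\qquad \pi_a(h(z))=A^{-1}(\pi_a(z))
\qquad\text{whenever }|\pi_a(z)|>R.
\end{equation}
The map $A$ is a Euclidean isometry of $\C^{k-1}$. As $U$ is unitary, we can write
$b=b_0+(c_0-Uc_0)$ with $Ub_0=b_0$. Then $A(c_0+tb_0)=c_0+(t+1)b_0$, so $A$
preserves $\ell=c_0+\R b_0$, which is a real line or a point. The open set
$$
C=\{c\in\C^{k-1}:\operatorname{dist}(c,\ell)>R+|c_0|\}
$$
is thus invariant under $A$ and $A^{-1}$, and it lies in $\{|c|>R\}$. It is not
empty, because $\C^{k-1}$ has real dimension at least two.

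Let $Y=\pi_a^{-1}(C)$. This is an open subset of $\overline D$ contained in $V$,
and \eqref{slopes} shows that it is invariant under both $f$ and $h$. So $f$ maps
$X=Y\cap D$ biholomorphically onto itself, with inverse $h$.

The set $Y$ is a non-empty union of closed geodesic discs with $a$ removed, so it
contains a point $p\in bD$. Taking a disc through $p$ of large slope, we find a
geodesic $\phi$ with $\phi(\overline\D)\subset Y$. Put $x=\phi(0)$. By theorem
\ref{lempert}(a), we still have $\phi_{x,v}(\overline\D)\subset Y$ for all $v$ in
an open neighbourhood $E$ of $\phi'(0)$. Since $Y$ is invariant, lemma
\ref{invariance} can be applied repeatedly: $f^n\circ\phi_{x,v}$ is a geodesic for
every $n\in\Z$ and $v\in E$. Its derivative at $0$ is $(f^n)'(x)v/K_D(x,v)$ and
has Kobayashi length $1$, which is the required identity.
\end{proof}

{\footnotesize
\begin{thebibliography}{99}
\bibitem{alexander} H. Alexander. Proper holomorphic mappings in $\C^n$.
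\emph{Indiana Univ. Math. J.} 26 (1977), 137--146.
\bibitem{aag} A. Altavilla, L. Arosio and L. Guerini. Canonical models on strongly
convex domains via the squeezing function. arXiv:2002.05399.
\bibitem{bb} F. Bertrand and L. Blanc-Centi. Stationary holomorphic discs and
finite jet determination problems. \emph{Math. Ann.} 358 (2014), 477--509.
\bibitem{bk} D. Burns and S. Krantz. Rigidity of holomorphic mappings and a new
Schwarz lemma at the boundary. \emph{J. Amer. Math. Soc.} 7 (1994), 661--676.
\bibitem{chl} C.-H. Chang, M.-C. Hu and H.-P. Lee. Extremal analytic discs with
prescribed boundary data. \emph{Trans. Amer. Math. Soc.} 310 (1988), 355--369.
\bibitem{dgz} F. Deng, Q. Guan and L. Zhang. Properties of squeezing functions and
global transformations of bounded domains. \emph{Trans. Amer. Math. Soc.} 368
(2016), 2679--2696; arXiv:1302.5307.
\bibitem{fr} F. Forstneri\v c and J.-P. Rosay. Localization of the Kobayashi metric
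and the boundary continuity of proper holomorphic mappings. \emph{Math. Ann.} 279
(1987), 239--252.
\bibitem{hw} X. Huang and X. Wang. Complex geodesics and complex Monge-Amp\`ere
equations with boundary singularity. arXiv:2002.00400.
\bibitem{lempert} L. Lempert. La m\'etrique de Kobayashi et la repr\'esentation des
domaines sur la boule. \emph{Bull. Soc. Math. France} 109 (1981), 427--474.
\bibitem{op06} E. Opshtein. Dynamique des applications holomorphes propres de
domaines r\'eguliers et probl\`eme de l'injectivit\'e. arXiv:math/0501293.
\bibitem{op} E. Opshtein. A Wong-Rosay type theorem for proper holomorphic
self-maps. arXiv:0809.3335; \emph{Ann. Fac. Sci. Toulouse Math.} (6) 19 (2010),
513--524. Our references are to the arXiv text.
\bibitem{ourimi} N. Ourimi. Some compactness theorems of families of proper
holomorphic correspondences. \emph{Publ. Mat.} 47 (2003), 31--43.
\bibitem{pt} S. Pinchuk and Sh. Tsyganov. Smoothness of CR-mappings between
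strictly pseudoconvex hypersurfaces. \emph{Math. USSR-Izv.} 35 (1990), 457--467.
\bibitem{rosay} J.-P. Rosay. Sur une caract\'erisation de la boule parmi les
domaines de $\C^n$ par son groupe d'automorphismes. \emph{Ann. Inst. Fourier} 29
(1979), 91--97.
\bibitem{wong} B. Wong. Characterization of the unit ball in $\C^n$ by its
automorphism group. \emph{Invent. Math.} 41 (1977), 253--257.
\end{thebibliography}
}
\end{document}
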